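\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ab}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\eb}{{\mathbf e}}
\newcommand{\ssb}{{\mathbf s}}
\newcommand{\ub}{{\mathbf u}}
\newcommand{\vb}{{\mathbf v}}
\newcommand{\xb}{{\mathbf x}}
\newcommand{\Xb}{{\mathbf X}}
\newcommand{\Yb}{{\mathbf Y}}
\newcommand{\oneb}{{\mathbf 1}}
\newcommand{\Bf}{{\mathfrak B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qed}{\hspace*{\fill}$\square$}
\newcommand{\head}[1]{\par\vspace{1ex}\noindent\textbf{#1}}

\begin{document}

\title{Normal Factor Graph Duality: A Proof by Point Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

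\vspace{-6ex}
\begin{abstract}
The normal factor graph duality theorem of Forney and of Al-Bashabsheh and Mao says that dualizing a graph locally takes the Fourier transform of its partition function. A short proof is given, directly from the definitions. With its exact scale factor the identity is linear in every factor, so it need only be checked for point masses, where it is the evaluation of a single character sum. No transformation of the graph is involved.

The proof covers all finite graphs, all complex-valued factors and all finite abelian group alphabets. Normal graph duality for codes is a corollary, and the MacWilliams identities for weight adjacency matrices follow by the same method.
\end{abstract}

\section{Introduction}

A code on a graph is a global object specified by local constraints. The basic duality result of the subject, due to Forney \cite{F01}, is that a normal realization of a code $\CC$ turns into one of $\CC^\perp$ when every constraint is dualized and a sign is inverted on every edge.

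Mao and Kschischang \cite{MK05} explained this result in terms of Fourier transforms, using convolutional factor graphs. Forney \cite{F11} and Al-Bashabsheh and Mao \cite{AM11} then independently proved the general normal factor graph duality theorem, in which the constraints become arbitrary functions. If a normal factor graph has partition function $Z$ and internal configuration space $\SSS$, then its dual has partition function
$$ Z^\circ = |\SSS|\,\hat Z, $$
where $\hat Z$ is the Fourier transform of $Z$. This is the main theorem of \cite{F11}, where it is proved up to scale; the constant is from \cite{AM11}.

These two proofs, and that of Forney and Vontobel \cite{FV11}, insert mutually cancelling transforms into the edges and then absorb them into the vertices. A later version, based on an Edge Replacement Lemma, is presented in \cite{F18} as the simplest proof known to its author. We know of no simpler one in the literature.

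In this note we show that the graph transformations can be dispensed with. The idea is to exploit the full strength of the statement. An assertion about codes, or one that holds only up to an unspecified scale factor, does not pass to linear combinations. The exact assertion about arbitrary factors does, so we may suppose that each factor is supported on one point. The primal sum then has at most one nonzero term, and the dual sum is the sum of a character over a group.

Section 2 fixes notation. Section 3 proves the theorem, compares the proof with its predecessors, and specializes to codes. Section 4 recovers the MacWilliams identities for weight adjacency matrices given in \cite{F11}, which extend those of Gluesing-Luerssen and Schneider \cite{GLS08,GLS09}. All of these results are known; our contribution is the shorter route to the main theorem.

\section{Graphs, Partition Functions and Codes}

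Our terminology is that of \cite{F11}. All alphabets are finite abelian groups, written additively; this includes finite-dimensional vector spaces over a finite field.

\subsection{Normal factor graphs}

A \emph{normal factor graph} (NFG) has finitely many
\begin{itemize}
\item half-edges $k$, each attached to one vertex and carrying an external alphabet $A_k$;
\item edges $j$, each having two ends and carrying an internal alphabet $S_j$;
\item vertices $i$, each carrying a complex-valued \emph{factor} $f_i$, with one argument for every half-edge and every edge end at $i$.
\end{itemize}
Cycles, parallel edges and self-loops are allowed. We put $\A=\prod_k A_k$ and $\SSS=\prod_j S_j$.

Label one end of each edge $+$ and the other $-$, in any way. For $\ab\in\A$, let $\ab_i$ list the components on the half-edges at $i$. For $\ssb\in\SSS$, let $\ssb_i^+$ (resp.\ $\ssb_i^-$) list the components on the edges whose $+$ end (resp.\ $-$ end) is at $i$. The \emph{partition function} is
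\begin{equation}\label{Z}
Z(\ab)=\sum_{\ssb\in\SSS}\ \prod_i f_i(\ab_i,\ssb_i^+,\ssb_i^-).
\end{equation}

Each half-edge and each edge end belongs to exactly one vertex. Choosing a point in the domain of every factor is therefore the same as choosing one triple $(\bb,\ub,\vb)\in\A\times\SSS\times\SSS$, which lists the values at the half-edges, the $+$ ends and the $-$ ends. The point chosen at vertex $i$ is $(\bb_i,\ub_i^+,\vb_i^-)$. Such triples are the extended configurations of \cite{F14}.

\subsection{Normal realizations}

A \emph{code} is a subgroup of a product of alphabets, and $\Phi_\CC$ denotes the indicator function of a code $\CC$. A \emph{normal realization} assigns a code $\CC_i$ to each vertex. Its \emph{behavior} $\Bf$ is the group of all $(\ab,\ssb)$ with $(\ab_i,\ssb_i^+,\ssb_i^-)\in\CC_i$ for every $i$, and it \emph{realizes} the projection $\CC$ of $\Bf$ on $\A$.

If $f_i=\Phi_{\CC_i}$, then $Z(\ab)$ is the size of the fiber of $\Bf$ over $\ab$. The nonempty fibers are the cosets of the kernel of the projection, so $Z=\kappa\,\Phi_\CC$, where $\kappa\ge1$ is the size of this kernel.

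\section{Duality}

\subsection{Fourier transforms and dual graphs}

Write an alphabet as $A=\Z_{m_1}\times\cdots\times\Z_{m_r}$, let its dual $\hat A$ be another copy of this group, and put
$$ \chi(\hat a,a)=\exp\Bigl(2\pi\sqrt{-1}\,\sum_t \hat a_t a_t/m_t\Bigr). $$
For a vector space in characteristic $p$, every $m_t$ is $p$, and $\chi$ is the kernel $\omega^{\langle\hat a,a\rangle}$ of \cite{F11}, written in dual bases over $\Z_p$. The kernel $\chi$ takes sums to products in each argument, and the kernel of a product of alphabets is the product of their kernels. The \emph{Fourier transform} of $f:A\to\C$ is
$$ \hat f(\hat a)=\sum_{a\in A} f(a)\chi(\hat a,a). $$
Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. The \emph{point mass} at $b$ is the function $a\mapsto[a=b]$; its transform is $\chi(\,\cdot\,,b)$.

We use one classical fact.

\head{Orthogonality relation}. The sum of a homomorphism $\psi:G\to\C^\times$ over a finite abelian group $G$ is $|G|$ if $\psi\equiv1$, and $0$ otherwise.

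\vspace{1ex}\noindent
\textit{Proof}: Multiplying the sum by any $\psi(h)$ only permutes its terms, so the sum vanishes if some $\psi(h)\ne1$. \qed
\vspace{1ex}

If $d\in\SSS$ has a nonzero coordinate, then $\chi(\,\cdot\,,d)\ne1$ at the corresponding unit vector. Hence
\begin{equation}\label{orth}
\sum_{\hat\ssb\in\hat\SSS}\chi(\hat\ssb,d)=|\SSS|\,[d=0].
\end{equation}

The \emph{dual} of an NFG has the dual alphabets, the factors $\hat f_i$, and a sign inverter in each edge. The inverter forces the values at the two ends of edge $j$ to be $\hat s_j$ and $-\hat s_j$, so the dual partition function is
\begin{equation}\label{Zdual}
Z^\circ(\hat\ab)=\sum_{\hat\ssb\in\hat\SSS}\ \prod_i \hat f_i(\hat\ab_i,\hat\ssb_i^+,-\hat\ssb_i^-).
\end{equation}

\subsection{The duality theorem}

\head{General normal factor graph duality theorem} \cite{F11,AM11}. For every normal factor graph, $Z^\circ=|\SSS|\,\hat Z$.

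\vspace{1ex}\noindent
\textit{Proof}: Both sides are linear in each $f_i$ separately, and every function on a finite set is a linear combination of point masses. We may therefore assume that each $f_i$ is a point mass, say at $(\bb_i,\ub_i^+,\vb_i^-)$.

The summand in (\ref{Z}) is then $[\ab=\bb]\,[\ssb=\ub]\,[\ssb=\vb]$, so
$$ \hat Z(\hat\ab)=\chi(\hat\ab,\bb)\,[\ub=\vb]. $$
The summand in (\ref{Zdual}) is $\chi(\hat\ab,\bb)\,\chi(\hat\ssb,\ub)\,\chi(-\hat\ssb,\vb)$, so by (\ref{orth})
\begin{equation*}
Z^\circ(\hat\ab)=\chi(\hat\ab,\bb)\sum_{\hat\ssb\in\hat\SSS}\chi(\hat\ssb,\ub-\vb)
=|\SSS|\,\chi(\hat\ab,\bb)\,[\ub=\vb]. \tag*{$\square$}
\end{equation*}

Cycles play no role, since the calculation does not depend on which vertex an edge end belongs to. The sign inverters serve to produce $\ub-\vb$ rather than $\ub+\vb$, so that the character sum tests whether the two ends of every edge agree.

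\head{Example 1} (a single edge). For the graph of Figure \ref{Fig1}, the theorem is Parseval's identity
$$ \sum_{\hat s}\hat f(\hat s)\hat g(-\hat s)=|S|\sum_s f(s)g(s). $$
If $f$ and $g$ are point masses at $d$ and $0$, then this is exactly (\ref{orth}). Thus the one Fourier-analytic fact used in the proof is itself a special case of the theorem. \qed

\begin{figure}[h]
\setlength{\unitlength}{5pt}
\centering
\begin{picture}(66,8)(0,0)
\put(0,3){\framebox(5,4){$f$}}
\put(5,5){\line(1,0){10}}
\put(9.5,6){$s$}
\put(15,3){\framebox(5,4){$g$}}
\put(8.5,0){(a)}
\put(34,3){\framebox(5,4){$\hat f$}}
\put(39,5){\line(1,0){8}}
\put(42.5,6){$\hat s$}
\put(47,3.5){\framebox(3,3){$\sim$}}
\put(50,5){\line(1,0){8}}
\put(52.5,6){$-\hat s$}
\put(58,3){\framebox(5,4){$\hat g$}}
\put(47,0){(b)}
\end{picture}
\caption{(a) An NFG with one edge; (b) its dual.}
\label{Fig1}
\end{figure}

\subsection{Relation to earlier proofs}

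For a graph with $E$ edges and $H$ half-edges, the edge replacement argument of \cite{F11} builds an intermediate NFG with $3E+H$ additional vertices and $4E+H$ internal variables, and evaluates it in two ways. It uses three facts:
\begin{itemize}
\item[(a)] a transform, a sign inverter and another transform in series act as a plain edge, up to scale;
\item[(b)] a fragment of an NFG may be replaced by its own partition function;
\item[(c)] a factor with a transform attached to each of its variables is a fragment whose partition function is the transform of that factor.
\end{itemize}
Rule (b) is applied at every edge, by way of (a), and again at every vertex, by way of (c). The proof above has no intermediate graph, no fragments and no rule (b). Of (a) it keeps only the underlying scalar sum (\ref{orth}), and of (c) only the product form of $\chi$. What it adds is the remark that both sides are multilinear.

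Closest in spirit are the linear-algebraic proofs of Valiant's Holant theorem \cite{CC07,AMY10,M15}. These write the partition function of a bipartite graph as a pairing of two tensor products, and show that the pairing is invariant under a change of basis. To reach the duality theorem from there, one must still subdivide the edges, account for the half-edges, and compute the transform of the equality factor on each edge. Our calculation gives the theorem without passing through an invariance theorem.

Checking a multilinear identity on basis vectors is of course a standard device. So is the use of a character sum to enforce a constraint, as in the Kramers--Wannier dualities of statistical physics \cite{S80}. Giving separate values to the two ends of an edge is the starting point of the algebraic proof of code duality in \cite{F14}, which is credited there to Koetter; that proof treats codes rather than arbitrary factors.

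\subsection{Dual realizations of linear and group codes}

The \emph{orthogonal code} $\CC^\perp$ consists of all $\hat a$ such that $\chi(\hat a,a)=1$ for every $a\in\CC$. The orthogonality relation, applied to $\chi(\hat a,\,\cdot\,)$ on $\CC$, gives
\begin{equation}\label{ind}
\hat\Phi_\CC=|\CC|\,\Phi_{\CC^\perp}.
\end{equation}

Take a normal realization of $\CC$. Its \emph{dual} has the constraints $(\hat\ab_i,\hat\ssb_i^+,-\hat\ssb_i^-)\in\CC_i^\perp$, and realizes some code $\CC^\circ$. Put $f_i=\Phi_{\CC_i}$. By Section 2.2 and (\ref{ind}), $Z^\circ$ is a positive multiple of $\Phi_{\CC^\circ}$, while $\hat Z=\kappa|\CC|\,\Phi_{\CC^\perp}$. Since $Z^\circ$ and $\hat Z$ have the same support, we obtain:

\head{Normal graph duality theorem} \cite{F01}. The dual of a normal realization of $\CC$ realizes $\CC^\perp$. Equivalently, the NFG with factors $\Phi_{\CC_i^\perp}$ and sign inverters has a positive multiple of $\Phi_{\CC^\perp}$ as its partition function. \qed

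\section{MacWilliams identities}

The local MacWilliams identities of \cite{F11} can also be checked on point masses.

\subsection{Weight adjacency matrices}

Consider one vertex, and let $A$, $U$ and $V$ be the products of the alphabets at its half-edges, $+$ ends and $-$ ends. For a trellis section, $U$ and $V$ are the current and next state spaces. The \emph{exact weight adjacency matrices} of a constraint code $\CC\subseteq A\times U\times V$ and of its dual have entries
$$
\Lambda(\xb)_{u,v}=\sum_{a}\Phi_\CC(a,u,v)\,x(a),\qquad
\hat\Lambda(\Xb)_{\hat u,\hat v}=\sum_{\hat a}\Phi_{\CC^\perp}(\hat a,\hat u,-\hat v)\,X(\hat a),
$$
where $\xb$ and $\Xb$ are vectors of indeterminates. Let $\FF_A$ be the symmetric matrix with entries $\chi(\hat a,a)$, and let $^*$ denote the conjugate transpose.

For every $f:A\times U\times V\to\C$ we have
$$
\sum_{\hat a}\hat f(\hat a,\hat u,-\hat v)X(\hat a)
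=\sum_{a,u,v}\chi(\hat u,u)\,f(a,u,v)\,(\FF_A\Xb)(a)\,\overline{\chi(\hat v,v)},
$$
since both sides are linear in $f$, and for the point mass at $(a,u,v)$ both are $\chi(\hat u,u)\,(\FF_A\Xb)(a)\,\overline{\chi(\hat v,v)}$. Taking $f=\Phi_\CC$ and using (\ref{ind}) yields:

\head{MacWilliams identity for weight adjacency matrices} \cite{F11}.
\begin{equation*}
|\CC|\,\hat\Lambda(\Xb)=\FF_U\,\Lambda(\FF_A\Xb)\,\FF_V^*. \tag*{$\square$}
\end{equation*}
(Conjugating all coefficients gives the form printed in \cite{F11}.) When $U$ and $V$ are trivial, this is the classical identity for block codes.

Now let $A=G^n$ with $|G|=q$. The substitution $X(\hat a)=\prod_\ell Y(\hat a_\ell)$ gives $(\FF_A\Xb)(a)=\prod_\ell(\FF_G\Yb)(a_\ell)$, and hence the identity for complete weights.

For Hamming weights, set $Y(0)=1$ and $Y(\hat g)=y$ for $\hat g\neq0$. By orthogonality, $\FF_G\Yb$ equals $1+(q-1)y$ at $0$, and $1-y$ elsewhere. Write $\Lambda_H(x)$ for $\Lambda$ with $x(a)=x^{w(a)}$, where $w$ is the Hamming weight, and similarly $\hat\Lambda_H(y)$. Then
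\begin{equation}\label{ham}
\hat\Lambda_H(y)=\frac{(1+(q-1)y)^n}{|\CC|}\ \FF_U\,\Lambda_H(x)\,\FF_V^*,
\qquad x=\frac{1-y}{1+(q-1)y}.
\end{equation}
This is the identity of \cite{GLS08,GLS09} as formulated in \cite{F11}, for an arbitrary realization and its dual.

\head{Example 2} (a two-state code; \emph{cf.}\ \cite[Example 6]{F11}). The binary convolutional code with generator $(1,1+D,D)$ has a constraint code spanned by $(110,0,1)$ and $(011,1,0)$. Its matrix, and the dual matrix given by (\ref{ham}), are
$$
\Lambda_H(x)=\begin{bmatrix}1&x^2\\ x^2&x^2\end{bmatrix},\qquad
\hat\Lambda_H(y)=\begin{bmatrix}1+y^3&y+y^2\\ y+y^2&y+y^2\end{bmatrix}.
$$
As a check, the dual constraints are $\hat v=\hat a_1+\hat a_2$ and $\hat u=\hat a_2+\hat a_3$, so the entries of $\hat\Lambda_H(y)$ should enumerate the four cosets of $\{000,111\}$, as they do. \qed

\subsection{Terminated convolutional codes}

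For a time-invariant trellis we have $U=V=S$, and $\FF_S^*=|S|\,\FF_S^{-1}$ by (\ref{orth}). Let $M=\Lambda_H(x)^N$ and $\hat M=\hat\Lambda_H(y)^N$; these matrices enumerate by weight the paths through $N$ primal and dual sections. Raising (\ref{ham}) to the $N$th power gives
$$
\hat M=\gamma^N\,\FF_S\,M\,\FF_S^{-1},\qquad \gamma=|S|\,(1+(q-1)y)^n/|\CC|.
$$
Let $\eb$ be the point mass at the zero state and $\oneb$ the all-one vector, so that $\FF_S\eb=\oneb$ and $\FF_S\oneb=|S|\,\eb$. Then
\begin{gather*}
\oneb^T\hat M\oneb=\gamma^N|S|\;\eb^TM\eb,\qquad
\eb^T\hat M\eb=\gamma^N|S|^{-1}\,\oneb^TM\oneb,\\
\oneb^T\hat M\eb=\gamma^N\,\eb^TM\oneb,\qquad
\eb^T\hat M\oneb=\gamma^N\,\oneb^TM\eb,\qquad
\Tr\hat M=\gamma^N\,\Tr M.
\end{gather*}
The five expressions in $M$ enumerate the paths of the subcode, projection, truncated, reverse-truncated and tail-biting terminations, in that order. Each is the Hamming weight generating function of the terminated code, multiplied by its constant $\kappa$ from Section 2.2, and the same holds for $\hat M$. These are the identities for terminated codes of \cite{F11}; the truncated case is due to Bocharova, Hug, Johannesson and Kudryashov \cite{BHJK}.

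\end{document}
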